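\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\norm}[1]{\left\| #1\right\|}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Leray's self-similar solutions in weighted spaces]{Leray's self-similar solutions to the Navier--Stokes equations with profiles in weighted and uniformly local Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a backward self-similar solution to the Navier--Stokes equations vanishes if it is square integrable in space-time near the blow-up point, that is, if its profile lies in $L^2(\R^3;(1+|y|)^{-3}dy)$. The power of the weight is optimal. This is deduced from a classification theorem which also excludes nonzero profiles in $L\log^\kappa L(\R^3)$ for $\kappa>1$. Moreover, a profile whose $L^p$ norms on unit balls grow sublinearly, for some $p>1$, is constant.
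\end{abstract}

\maketitle

\section{Introduction}

An unforced incompressible fluid of viscosity $\nu>0$ filling $\R^3$ obeys the Navier--Stokes equations
\begin{equation}\label{NSE}
u_t-\nu\Delta u+u\cdot\nabla u+\nabla \pi=0,\qquad \dive u=0,
\end{equation}
where $u$ is the velocity and $\pi$ the pressure. As candidates for a singularity at time $T$, Leray \cite{Leray} proposed the backward self-similar solutions
\begin{equation}\label{ansatz}
u(x,t)=\lambda(t)U(\lambda(t)x),\qquad \pi(x,t)=\lambda(t)^2P(\lambda(t)x),
\end{equation}
with $\lambda(t)=[2a(T-t)]^{-1/2}$ and $a>0$. Their profiles are the solutions in $\R^3$ of
\begin{equation}\label{SNSE}
-\nu\Delta U+aU+a(y\cdot\nabla)U+(U\cdot\nabla)U+\nabla P=0,\qquad \dive U=0.
\end{equation}
The gradient of any harmonic function solves \eqref{SNSE}. In particular constant and certain linear fields do, so a nonexistence theorem must restrict the size of $U$. Below, $B_r(x)$ is the open ball with center $x$ and radius $r$, and $B_r=B_r(0)$.

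Ne\v{c}as, R\r{u}\v{z}i\v{c}ka, and \v{S}ver\'ak \cite{NRS} proved that a weak solution $U\in L^3(\R^3)$ is zero. Tsai \cite{Tsai} extended this to $L^q(\R^3)$, $3<q<\infty$, showed that bounded profiles are constant, and obtained the following local criterion.

\begin{thm}[Tsai \cite{Tsai}]\label{Tsai}
A weak solution $u$ of \eqref{NSE} of the form \eqref{ansatz} is zero if, for some $r>0$,
$$\esssup_{T-r^2<t<T}\int_{B_r}|u|^2dx+\int_{T-r^2}^T\int_{B_r}|\nabla u|^2dxdt<\infty.$$
\end{thm}

Guevara and Phuc used this criterion to reach integrability exponents below $3$. Let ${\bf I}_1f=c\,|\cdot|^{-2}*f$ be the first order Riesz potential, and let $\chi_B$ be the indicator function of $B$.

\begin{thm}[Guevara--Phuc \cite{GP}]\label{GP}
Let $U$ be a weak solution of \eqref{SNSE} and let $0<\gamma\le3$. If
\begin{equation}\label{Riesz}
\int_{B}{\bf I}_1(\chi_{B}|U|^2)^2dy\le Cr^{3-\gamma}
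\end{equation}
for all $r>0$ and all balls $B$ of radius $r$, then $U\equiv0$. This applies to $U\in L^{12/5}(\R^3)$, and to $U\in L^{q,\infty}(\R^3)$ for $12/5<q<6$.
\end{thm}

Chae and Wolf \cite{CW} covered the Marcinkiewicz spaces $L^{q,\infty}(\R^3)$ for $3/2<q<\infty$. They also showed that $U$ is constant if
\begin{equation}\label{CWcond}
\norm{U}_{L^q(B_1(y))}+\norm{\curl U}_{L^2(B_1(y))}=o(|y|^{1/2})\quad\text{as } |y|\to\infty
\end{equation}
for some $q>0$. Jiu, Wang, and Wei \cite{JWW} treated a large family of the Morrey spaces $\M^{p,\gamma}(\R^3)$, which are defined by the bound $\int_{B_r(x)}|f|^p\le Cr^{3-\gamma}$ for all $x$ and $r$. The widest range known to us is the following recent one.

\begin{thm}[Zhang--Zhao \cite{ZZ}]\label{ZZ}
Let $U\in\M^{p,\gamma}(\R^3)$, $0<\gamma\le3$, be a weak solution of \eqref{SNSE}. If $p>1$, or if $p=1$ and $\gamma<2$, then $U\equiv0$. This applies to $U\in L^{q,\infty}(\R^3)$ for $1<q<\infty$.
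\end{thm}

Theorems \ref{GP} and \ref{ZZ} restrict $U$ on every ball. Theorem \ref{Tsai} involves only balls centered at the origin, but it requires $\int_{B_R}|U|^2=O(R)$ together with a bound on $\nabla U$. The first goal of this paper is to show that no gradient bound is needed, and that the energy may grow almost like $R^3$.

\begin{thm}\label{L2}
Let $U$ be a weak solution of \eqref{SNSE}. If
\begin{equation}\label{weight}
\int_{\R^3}\frac{|U(y)|^2}{(1+|y|)^3}\,dy<\infty,
\end{equation}
then $U\equiv0$. Equivalently, if the field $u$ in \eqref{ansatz} belongs to $L^2(Q_r)$ for some $r>0$, where $Q_r=B_r\times(T-r^2,T)$, then $u\equiv0$.
\end{thm}

The two forms are equivalent because $\lambda'=a\lambda^3$, so that by Fubini's theorem
$$\int_{Q_r}|u|^2dxdt=\frac{r^3}{3a}\int_{\R^3}\frac{|U(y)|^2}{\max\{(2a)^{-1/2},|y|\}^3}\,dy.$$
Square integrability is just what is needed to make $u\otimes u$ integrable up to time $T$. Constant profiles show that the exponent $3$ in \eqref{weight} cannot be increased. They also show that $L^2(Q_r)$ cannot be replaced by $L^{2,\infty}(Q_r)$, or by $L^s(Q_r)$ with $s<2$.

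We obtain in particular the optimal range of $\gamma$ in Theorem \ref{GP}.

\begin{cor}\label{corGP}
Let $U$ be a weak solution of \eqref{SNSE}. If \eqref{Riesz} holds with some $\gamma>-2$ for the balls $B=B_r(0)$, $r\ge1$, then $U\equiv0$. This is false for $\gamma=-2$.
\end{cor}

Indeed, ${\bf I}_1(\chi_{B_r}|U|^2)\ge cr^{-2}\int_{B_r}|U|^2$ on $B_r$. Thus \eqref{Riesz} gives $\int_{B_r}|U|^2\le Cr^{2-\gamma/2}$, which implies \eqref{weight} when $\gamma>-2$. Constant profiles satisfy \eqref{Riesz} with $\gamma=-2$.

Theorem \ref{L2} is a case of a more general result, whose hypothesis concerns only the set where $U$ is comparable to, or larger than, the drift $ay$.

\begin{thm}\label{general}
Let $U$ be a weak solution of \eqref{SNSE}. Suppose that for some $\beta\in(0,a)$ and $\kappa>1$,
\begin{equation}\label{main}
\int_{\{|y|>1,\ |U(y)|>\beta|y|\}}\frac{|U|}{|y|^2}\,\log^\kappa\Big(2+\frac{|U|}{|y|}\Big)\,dy<\infty.
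\end{equation}
Then $U(y)=Ay+c$, where $c\in\R^3$ and $A$ is a symmetric trace-free matrix of operator norm at most $\beta$.
\end{thm}

Conversely, every such field with $\norm{A}<\beta$ solves \eqref{SNSE} and satisfies \eqref{main}. Some restriction on $\beta$ is necessary: the field $U=a(-y_1-y_2,\,y_1-y_2,\,2y_3)$ solves \eqref{SNSE} and satisfies $|U|\le2a|y|$, but it has nonzero curl.

\begin{cor}\label{corp}
Let $U$ be a weak solution of \eqref{SNSE}.
\begin{enumerate}
\item[(i)] If $\int_{\R^3}|U|^p(1+|y|)^{-p-1}dy<\infty$ for some $p>1$, then $U$ is constant. It is zero if $p\le2$.
\item[(ii)] If $\int_{\R^3}|U|\log^\kappa(2+|U|)(1+|y|)^{-2}dy<\infty$ for some $\kappa>1$, then $U\equiv0$. In particular, $U\equiv0$ if $|U|\log^\kappa(2+|U|)\in L^1(\R^3)$.
\end{enumerate}
\end{cor}

To see this, note that $\tau\log^2(2+\tau)\le C(p,\beta)\tau^p$ for $\tau>\beta$. Hence in both cases \eqref{main} holds for every $\beta>0$, and so $A=0$. A nonzero constant satisfies the hypothesis of (i) only if $p>2$, and never that of (ii). The case $p=2$ of (i) is Theorem \ref{L2}.

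The second goal is a criterion that needs no decay and allows $U$ to be large somewhere in every unit ball.

\begin{thm}\label{uloc}
Let $U$ be a weak solution of \eqref{SNSE}. If for some $p>1$
\begin{equation}\label{sublinear}
\norm{U}_{L^p(B_1(y))}=o(|y|)\quad\text{as } |y|\to\infty,
\end{equation}
then $U$ is constant.
\end{thm}

Linear profiles show that $o(|y|)$ cannot be replaced by $O(|y|)$. Theorem \ref{uloc} contains the case $p>1$ of Theorem \ref{ZZ}. For $q>1$, it also removes the vorticity from \eqref{CWcond} and raises the exponent from $1/2$ to $1$.

We do not settle the Lebesgue range $0<q\le1$. For $U\in L^1(\R^3)$, Zhang and Zhao \cite[Theorem 1.2]{ZZ} need an additional bound on the growth of the Dirichlet integral, and they ask whether it can be removed. Corollary \ref{corp}(ii) removes it only at the price of a logarithmic factor; see also Remark \ref{last}. We do not recover the case $p=1$ of Theorem \ref{ZZ}, and we do not know whether \eqref{weight} can be weakened to $\int_{B_R}|U|^2=o(R^3)$.

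Theorems \ref{general} and \ref{uloc} are proved in Section \ref{secproof}, without using Theorems \ref{Tsai}--\ref{ZZ} or $\epsilon$-regularity. As in \cite{NRS,Tsai}, we show that the head pressure, a subsolution of a drift-diffusion equation, is constant. Tsai's Liouville lemma for such subsolutions requires the pointwise bound $|U|\le\beta|y|$ at infinity. Here we establish beforehand only polynomial growth of some large degree (Section \ref{secD}). That step rests on an absorption inequality on annuli of the kind found in \cite[Section 6]{ZZ}, to which we add a truncation of $U$ that makes the widths of the annuli summable. The main new ingredients are two Liouville theorems that allow the pointwise bound to fail (Section \ref{secH}). They use the Sobolev inequality on well-chosen two-dimensional slices, a device known from the work of Kontovourkis \cite{Kon} and Bella and Sch\"affner \cite{BS}; see \cite{AD} for its history. The first also uses an iteration over levels in the manner of De Giorgi.

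\section{Preliminaries}

We write $S_r=\partial B_r$ and $f_+=\max\{f,0\}$, omit the volume and surface elements, and sum over repeated indices. The letter $C$ denotes a constant that may change between occurrences.

\begin{definition}
A weak solution of \eqref{SNSE} is a divergence-free field $U\in W^{1,2}_{\rm loc}(\R^3)$ that satisfies \eqref{SNSE} when tested against divergence-free fields in $C_0^\infty(\R^3)$.
\end{definition}

Such a $U$ is smooth, and \eqref{SNSE} holds classically with a smooth $P$; see \cite{NRS,Tsai}. The substitution $U(y)=\sqrt{a\nu}\,\widetilde U(\sqrt{a/\nu}\,y)$ preserves our hypotheses, with $\beta$ replaced by $\beta/a$. \emph{From now on $\nu=a=1$, and $(U,P)$ is a smooth solution of \eqref{SNSE}.} Put
$$V=U+y,\qquad \Pi=\tfrac12|U|^2+P+y\cdot U,\qquad D(r)=\int_{B_r}|\nabla U|^2.$$
Then $\dive V=3$, and the head pressure $\Pi$ satisfies the identity \cite{NRS,Tsai}
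\begin{equation}\label{head}
-\Delta\Pi+V\cdot\nabla\Pi=-|\curl U|^2\le0.
\end{equation}
By the strong maximum principle, $\Pi$ is constant in any ball where it attains its maximum at an interior point.

\begin{lemma}\label{harm}
Suppose that $\Pi$ is constant. If $\int_{B_R}|U|=O(R^4)$ as $R\to\infty$, then $U=Ay+c$ with $A$ symmetric and trace-free. If $\int_{B_R}|U|=o(R^4)$, then $U$ is constant.
\end{lemma}

\begin{proof}
By \eqref{head}, $\curl U=0$. Hence $U$ is harmonic, and $|\nabla^jU(y)|\le CR^{-3-j}\int_{B_R(y)}|U|$ for $j=1,2$. Let $R\to\infty$.
\end{proof}

\begin{lemma}\label{boot}
If $D(R)$ grows at most polynomially, then for some $N\ge1$,
\begin{equation}\label{poly}
|U(y)|+|\nabla\Pi(y)|\le C(1+|y|)^N,\qquad y\in\R^3.
\end{equation}
\end{lemma}

\begin{proof}
We have $-\Delta U+\nabla P=F$ with $F=-U-V\cdot\nabla U$. For integers $j\ge0$ and $1<q<\infty$, the interior estimate for the Stokes system \cite[Section IV.4]{Galdi} reads
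$$\norm{U}_{W^{j+2,q}(B_1(x))}\le C(j,q)\big(\norm{F}_{W^{j,q}(B_2(x))}+\norm{U}_{W^{1,q}(B_2(x))}\big).$$
By Poincar\'e's inequality, $\norm{U}_{W^{1,2}(B_1(x))}$ is polynomially bounded in $x$. Apply the estimate with $(j,q)=(0,\frac32),(0,2),(1,2),(2,2)$ in turn. At each stage the Sobolev embeddings give a polynomial bound for the required norm of $F$. We end with a polynomial bound for $U$ in $W^{4,2}(B_1(x))$, hence in $C^2(B_1(x))$. The equation then bounds $\nabla P$, and \eqref{poly} follows.
\end{proof}

The second inequality in the next lemma is of the type introduced by Brezis and Gallou\"et \cite{BG}.

\begin{lemma}\label{sphere}
Let $r\ge1$, let $f$ be a function on $S_r$ with Lipschitz constant $\Lambda$, and let $\norm{f}^2=\int_{S_r}(f^2+|\nabla_{S_r}f|^2)$. Then, with an absolute constant $C$ and for $0<\rho\le\frac12$,
$$\int_{S_r}f^4\le C\norm{f}^4,\qquad \max_{S_r}|f|\le C\sqrt{\log(1/\rho)}\,\norm{f}+\rho\Lambda.$$
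\end{lemma}

\begin{proof}
Geodesic discs of radius $1$ in $S_r$ are bi-Lipschitz to the planar unit disc, uniformly in $r\ge1$. The first bound follows by summing the Sobolev inequality over a cover by such discs with bounded overlap.

For the second, let $\bar f(s)$ be the mean of $f$ over the geodesic circle of radius $s$ about a point $x$. Then $|f(x)-\bar f(\rho)|\le\rho\Lambda$, and $|\bar f(s)|\le C\norm{f}$ for some $s\in(\frac12,1)$. Integrating the radial derivative and using the Cauchy--Schwarz inequality gives $|\bar f(s)-\bar f(\rho)|\le C\sqrt{\log(1/\rho)}\,\norm{f}$.
\end{proof}

\section{The Dirichlet integral}\label{secD}

In this section we obtain \eqref{poly} from a very weak bound on $U$. The first lemma says that a large Dirichlet integral more than doubles across any annulus in which the large values of $U$ have small mass.

\begin{lemma}\label{double}
There are absolute constants $\theta,\sigma\in(0,1)$ and $E_0>1$ with the following property. Let $1\le s<t$ and $E=D(t)$. Suppose that $E\ge E_0$ and $t+\int_{B_t}|U|\le E^\sigma$. If
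\begin{equation}\label{thin}
t-s\ge E^{-\sigma}\qquad\text{and}\qquad\int_{B_t\setminus B_s}(|U|-E^\sigma)_+\le\theta(t-s)^2,
\end{equation}
then $D(s)<E/2$.
\end{lemma}

\begin{proof}
Let $\theta<1$ and $\sigma\le1/10$ be parameters to be fixed at the end, and let $E$ be large in terms of them. We write $X\lesssim Y$ if $X\le CY$, and $X\preceq Y$ if $X\le C'(\theta,\sigma)E^{C\sigma}Y$, where in both cases $C$ is absolute. Put
$$H=t-s,\qquad K=E^\sigma,\qquad W=(|U|-K)_+,\qquad \mu=\theta H,\qquad \E=E/H,$$
and define $h>0$ by $\mu^2=\E h^4$. The quantities $t$, $K$, $H$, $H^{-1}$, and $\int_{B_t}|U|$ are all $\preceq1$. Since $h=\theta^{1/2}H^{3/4}E^{-1/4}$, we have $h^{-1}\preceq E^{1/4}$ and $h\le\min\{1,H/20\}$. Note also that $\mu\E=\theta E$. The Sobolev inequality gives $\norm{U}_{L^6(B_t)}\lesssim E^{1/2}$, and so
\begin{equation}\label{U2}
\int_{B_t}|U|^2\le\norm{U}_{L^1(B_t)}^{4/5}\norm{U}_{L^6(B_t)}^{6/5}\preceq E^{3/5}.
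\end{equation}

\emph{Step 1: choice of a radius.} The function
$$\rho\mapsto\int_{S_\rho}\Big(\frac{W}{\theta H^2}+\frac{|\nabla U|^2}{E}\Big)$$
has integral at most $2$ over $(s,t)$. By the weak type $(1,1)$ bound for the maximal function, there is $r$ in the middle third of $(s,t)$ such that the shells $\Sigma_\ell=\{r-\ell<|y|<r+\ell\}$ satisfy
\begin{equation}\label{good}
\int_{\Sigma_\ell}W\lesssim\mu\ell,\qquad\int_{\Sigma_\ell}|\nabla U|^2\lesssim\E\ell\qquad(0<\ell\le H/3).
\end{equation}

Let $h\le\ell\le H/6$. Cover $\Sigma_\ell$ by balls $B\subset\Sigma_{2\ell}$ of radius $\ell$ with bounded overlap. On each of them $\norm{W}_{L^6(B)}\lesssim\norm{\nabla U}_{L^2(B)}+\ell^{-5/2}\norm{W}_{L^1(B)}$. Summing and using $\mu\le\E^{1/2}\ell^2$, we get
$$\norm{W}_{L^6(\Sigma_\ell)}\lesssim(\E\ell)^{1/2}+\mu\ell^{-3/2}\lesssim(\E\ell)^{1/2}.$$
Interpolation with \eqref{good} gives
\begin{equation}\label{W2}
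\int_{\Sigma_\ell}W^2\lesssim(\mu\ell)^{4/5}(\E\ell)^{3/5}=\E h^{8/5}\ell^{7/5},
\end{equation}
and likewise $\int_{\Sigma_{2h}}W^3\lesssim(\mu h)^{3/5}(\E h)^{6/5}=\theta Eh$. Since $|U|\le K+W$, $|\Sigma_{2h}|\lesssim t^2h$, and $K^3t^2\le\theta E$, it follows that
\begin{equation}\label{U123}
\int_{\Sigma_h}|U|\preceq h,\qquad\int_{\Sigma_h}|U|^2\preceq hE^{1/2},\qquad\int_{\Sigma_{2h}}|U|^3\lesssim\theta Eh.
\end{equation}

\emph{Step 2: the energy identity.} Take $\phi\in C_0^\infty(B_{r+h})$ with $0\le\phi\le1$, $\phi=1$ on $B_r$, $|\nabla\phi|\lesssim h^{-1}$, and $|\Delta\phi|\lesssim h^{-2}$. Testing \eqref{SNSE} with $\phi U$ gives, for any constant $c_0$,
$$\int\phi|\nabla U|^2=\frac12\int|U|^2(\Delta\phi+y\cdot\nabla\phi+\phi)+\int\Big(\frac12|U|^2+P-c_0\Big)U\cdot\nabla\phi.$$
By \eqref{U2} and \eqref{U123}, the absolute value of the first integral on the right is $\preceq E^{3/4}$, and that of the cubic term is $\lesssim\theta E$. It remains to estimate $h^{-1}\int_{\Sigma_h}|P-c_0||U|$.

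\emph{Step 3: the pressure.} Fix a radial $\psi\in C_0^\infty(B_1)$ with integral $1$. Let $\psi_\ell=\ell^{-3}\psi(\cdot/\ell)$, $P_\ell=\psi_\ell*P$, and $\Gamma(y)=(4\pi|y|)^{-1}$. By the mean value property, $\Gamma-\psi_\ell*\Gamma$ vanishes outside $B_\ell$. Since $-\Delta P=\partial_i\partial_j(U_iU_j)$, we have
\begin{equation}\label{Pl}
P-P_\ell=(\Gamma-\psi_\ell*\Gamma)*\partial_i\partial_j(U_iU_j).
\end{equation}
Choose the integer $J\ge0$ so that $L=2^Jh\in(H/40,H/20]$; then $J\lesssim\log(E/\theta)$. We take $c_0=P_L(0)$ and split
$$P-c_0=(P-P_h)+(P_h-P_L)+(P_L-c_0).$$

The values of $P-P_h$ on $\Sigma_h$ depend only on those of $U$ on $\Sigma_{2h}$. Thus \eqref{Pl} and the Calder\'on--Zygmund inequality give $\norm{P-P_h}_{L^{3/2}(\Sigma_h)}\lesssim\norm{U}_{L^3(\Sigma_{2h})}^2$. By \eqref{U123},
$$h^{-1}\int_{\Sigma_h}|P-P_h||U|\lesssim\theta E.$$

Next, $(\psi_\ell-\psi_{2\ell})*\Gamma$ is smooth and supported in $B_{2\ell}$, and by scaling its second derivatives are $\lesssim\ell^{-3}$. Hence \eqref{Pl} gives
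$$|P_\ell-P_{2\ell}|(y)\lesssim\ell^{-3}\int_{B_{2\ell}(y)}|U|^2.$$
We sum this over $\ell=2^jh$, $0\le j<J$. For $y\in\Sigma_h$ we have $B_{2\ell}(y)\subset\Sigma_{3\ell}$, so \eqref{W2} and \eqref{U2} yield, respectively,
$$\sup_{\Sigma_h}|P_h-P_L|\lesssim JK^2+\E\sum_{j\ge0}2^{-8j/5}\lesssim\E,\qquad\int_{\Sigma_h}|P_h-P_L|\preceq E^{3/5}.$$
Therefore
$$h^{-1}\int_{\Sigma_h}|P_h-P_L|\,W\lesssim\mu\E=\theta E,\qquad h^{-1}\int_{\Sigma_h}|P_h-P_L|\,K\preceq E^{17/20}.$$

Finally, convolve the equation $\nabla P=\Delta U+2U-\partial_j(V_jU)$ with $\psi_L$ and put all derivatives on $\psi_L$. Since $L^{-1}\preceq1$, \eqref{U2} shows that $|\nabla P_L|\preceq E^{3/5}$ on $B_{r+h}$. So $|P_L-c_0|\preceq E^{3/5}$ there, and by \eqref{U123},
$$h^{-1}\int_{\Sigma_h}|P_L-c_0||U|\preceq E^{3/5}.$$

Collecting these bounds, we find absolute constants $C_1,C_2\ge1$ such that
$$D(s)\le C_1\theta E+C'(\theta,\sigma)E^{17/20+C_2\sigma}.$$
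Take $\theta=1/(4C_1)$, $\sigma=1/(20C_2)$, and then $E_0$ large.
\end{proof}

\begin{prop}\label{growth}
Suppose that for some $\kappa>1$, some $m\ge1$, and all large $R$,
\begin{equation}\label{tail}
\int_{B_{2R}\cap\{|U|>R^m\}}|U|\log^\kappa|U|\le CR^2.
\end{equation}
Then \eqref{poly} holds for some $N$.
\end{prop}

\begin{proof}
By Lemma \ref{boot}, it suffices to show that $D(R)<R^{(m+4)/\sigma}$ for all large $R$. Suppose instead that $R$ is large and $E:=D(R)\ge R^{(m+4)/\sigma}$. By \eqref{tail} we have $\int_{B_{2R}}|U|\le CR^{m+3}$, so
\begin{equation}\label{large}
E\ge E_0,\qquad 2R+\int_{B_{2R}}|U|\le E^\sigma.
\end{equation}
Let $k\ge1$ be the least integer with $D(2R)\le2^kE$. Choose radii $R=r_0<r_1<\dots<r_k=2R$ with $D(r_j)=2^jE$ for $j<k$. Then $D(r_j)\ge\frac12D(r_{j+1})$, so by Lemma \ref{double} one of the conditions \eqref{thin} fails for $(s,t)=(r_j,r_{j+1})$. As $D(r_{j+1})\ge2^jE$, this gives
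\begin{equation}\label{widths}
r_{j+1}-r_j\le(2^jE)^{-\sigma}+\Big(\frac1\theta\int_{B_{r_{j+1}}\setminus B_{r_j}}\big(|U|-(2^jE)^\sigma\big)_+\Big)^{1/2}.
\end{equation}
Where the integrand is nonzero, $|U|>R^m$ and $\log|U|\ge\frac\sigma2(\log R+j)$. Sum over $j$, and use the Cauchy--Schwarz inequality and \eqref{tail}:
$$R\le C+CR\Big(\sum_{j\ge0}(\log R+j)^{-\kappa}\Big)^{1/2}\le C+CR(\log R)^{(1-\kappa)/2}.$$
This is impossible for large $R$.
\end{proof}

\section{The head pressure}\label{secH}

We now give two conditions under which \eqref{poly} forces $\Pi$ to be constant. Only the inequality in \eqref{head} and the identity $\dive U=0$ are used. Put $M(r)=\max_{\overline{B_r}}\Pi$. By the maximum principle, $M(r)=\max_{S_r}\Pi$.

Fix $\beta\in(0,1)$ and set $g=(|U|/|y|-\beta)_+$. Then
\begin{equation}\label{radial}
(1-\beta-g)|y|\le V\cdot\frac y{|y|}\le(2+g)|y|.
\end{equation}
The next lemma passes information on a superlevel set of $\Pi$ from one sphere to a larger one. For $f=(\Pi-m)_+/\lambda$, we take $\nabla f$ to be $\nabla\Pi/\lambda$ where $f>0$, and zero elsewhere.

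\begin{lemma}\label{step}
Let $1\le R\le r\le2R$. Let $f=(\Pi-m)_+/\lambda$, where $m\in\R$ and $\lambda>0$ are such that $f\le1$ in $B_{16R}$. Put
$$\varepsilon=\frac1R\int_{B_{16R}\setminus B_R}g,\qquad\alpha=\int_{S_r\cap\{f>0\}}(1+g+|\nabla f|),\qquad\delta=\alpha+\varepsilon+R^{-2}.$$
Then there is $r'\in(4R,8R)$ such that
$$\int_{S_{r'}}(f^2+|\nabla f|^2)\le C(\beta)\,\delta,\qquad\int_{S_{r'}}g\le\varepsilon.$$
\end{lemma}

\begin{proof}
Fix an integer $k\ge47/(1-\beta)$. On $\Omega=\{r<|y|<16R\}$ let $d=16-|y|/R\in(0,15)$ and $\phi=d^k$. The function $f^2$ is $C^{1,1}$, and \eqref{head} gives $2|\nabla f|^2\le\Delta f^2-V\cdot\nabla f^2$ almost everywhere. Multiply by $\phi$ and integrate by parts. With $e_r=y/|y|$, we obtain
\begin{align*}
2\int_\Omega|\nabla f|^2\phi\le{}&\int_\Omega f^2(\Delta\phi+V\cdot\nabla\phi+3\phi)\\
&+\int_{S_r}\big(f^2\partial_r\phi-\phi\,\partial_rf^2+f^2\phi\,V\cdot e_r\big).
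\end{align*}
Since $\partial_r\phi\le0$ and $0\le f\le1$, \eqref{radial} shows that the boundary integral is at most $CR\alpha$.

In $\Omega$ we have $3\phi\le45d^{k-1}$. By \eqref{radial}, and since $1<|y|/R<16$,
$$V\cdot\nabla\phi\le-k\frac{|y|}{R}\,d^{k-1}(1-\beta-g)\le-47d^{k-1}+Cg.$$
Distinguishing the cases $d\ge k^2R^{-2}$ and $d<k^2R^{-2}$, we also get
$$\Delta\phi\le k^2R^{-2}d^{k-2}\le d^{k-1}+CR^{-4}.$$
Hence
$$\int_\Omega\big(2|\nabla f|^2d^k+f^2d^{k-1}\big)\le C\int_\Omega(g+R^{-4})+CR\alpha\le CR\delta.$$
Since $d\ge8$ for $4R<|y|<8R$, Chebyshev's inequality shows that each of the two asserted bounds fails on a set of radii $r'\in(4R,8R)$ of measure at most $R$.
\end{proof}

\begin{prop}\label{Liou1}
If \eqref{poly} holds and $\int_{|y|>1}g/|y|<\infty$, then $\Pi$ is constant.
\end{prop}

\begin{proof}
Suppose that $\Pi$ is not constant. By the strong maximum principle, $M(r)$ is then strictly increasing for large $r$. Let
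$$\eta=4^{-N-2},\qquad R_n=4^n,\qquad\varepsilon_n=\frac1{R_n}\int_{B_{R_{n+2}}\setminus B_{R_n}}g.$$
By hypothesis, $\sum_n\varepsilon_n<\infty$.

\emph{Step 1: the levels.} Let $n_0$ be large. Put $m_{n_0}=M(R_{n_0})$, and for $n\ge n_0$ define
$$\lambda_n=M(R_{n+2})-m_n,\qquad m_{n+1}=m_n+\eta\lambda_n,\qquad f_n=\frac{(\Pi-m_n)_+}{\lambda_n}.$$
Then $\lambda_{n_0}>0$, and since $M$ is nondecreasing,
\begin{equation}\label{half}
\lambda_{n+1}\ge(1-\eta)\lambda_n\ge\tfrac12\lambda_n.
\end{equation}
Also $f_n\le1$ in $B_{16R_n}$. Start with $r_{n_0}=R_{n_0}$. Given $r_n\in[R_n,2R_n]$, apply Lemma \ref{step} to $(R_n,r_n,f_n)$. Denote the corresponding quantities by $\alpha_n$ and $\delta_n=\alpha_n+\varepsilon_n+R_n^{-2}$, and the resulting radius by $r_{n+1}\in(R_{n+1},2R_{n+1})$. Note that $\alpha_{n_0}=0$.

\emph{Step 2: the $\delta_n$ are summable.} We have $\{f_{n+1}>0\}=\{f_n>\eta\}$. On this set $|\nabla f_{n+1}|\le2|\nabla f_n|$, by \eqref{half}. By Lemmas \ref{step} and \ref{sphere}, its intersection with $S_{r_{n+1}}$ has area at most $C\eta^{-4}\delta_n^2$. The Cauchy--Schwarz inequality then gives
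$$\alpha_{n+1}\le C\eta^{-4}\delta_n^2+\varepsilon_n+C\eta^{-2}\delta_n^{3/2},$$
with $C=C(\beta)$. So there is $\delta_*>0$, depending only on $\beta$ and $N$, such that
$$\delta_n\le\delta_*\quad\Longrightarrow\quad\delta_{n+1}\le\tfrac12\delta_n+\tau_n,\qquad\text{where }\tau_n=\varepsilon_n+\varepsilon_{n+1}+R_{n+1}^{-2}.$$
Fix $n_0$ so large that $\delta_{n_0}=\varepsilon_{n_0}+R_{n_0}^{-2}\le\delta_*$, and $\tau_n\le\delta_*/2$ for all $n\ge n_0$. By induction $\delta_n\le\delta_*$ for all $n\ge n_0$. Summing the recursion gives $\sum_n\delta_n<\infty$. Consequently, by dominated convergence,
\begin{equation}\label{Kron}
\frac1J\sum_{n=n_0}^Jn\delta_n\to0\quad\text{as } J\to\infty.
\end{equation}

\emph{Step 3: the $\lambda_n$ grow too fast.} From here on, constants may depend on the solution and on $n_0$, but not on $n$. By \eqref{half}, $\lambda_n^{-1}\le C2^n$. So by \eqref{poly}, the Lipschitz constant of $f_n$ on $S_{r_{n+1}}$ is at most $CR_n^{N+1}$. Lemma \ref{sphere} with $\rho=R_n^{-N-2}$ yields
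$$\max_{S_{r_{n+1}}}f_n\le C\sqrt{n\delta_n}+CR_n^{-1}.$$
Call $n>n_0$ \emph{good} if this maximum is at most $\eta$. By \eqref{Kron}, all but $o(J)$ of the integers $n\le J$ are good. If $n$ is good, then
$$M(R_{n+1})\le M(r_{n+1})\le m_n+\eta\lambda_n=m_{n-1}+\eta\lambda_{n-1}+\eta\lambda_n.$$
This says that $\lambda_{n-1}\le\eta\lambda_{n-1}+\eta\lambda_n$, and so $\lambda_n\ge\lambda_{n-1}/(2\eta)$. Using \eqref{half} for the other $n$, we conclude that
$$\liminf_{J\to\infty}\lambda_J^{1/J}\ge\frac1{2\eta}=2\cdot4^{N+1}.$$
But \eqref{poly} gives $\lambda_J\le M(R_{J+2})-M(R_{n_0})\le C4^{(N+1)J}$, a contradiction.
\end{proof}

Under \eqref{sublinear}, the set where $U$ is large may meet every unit ball, and there need not be any good spheres. We use instead a weight whose gradient is carried by good planar slices, chosen separately in each unit cube.

\begin{prop}\label{Liou2}
If \eqref{poly} holds and \eqref{sublinear} holds for some $p>1$, then $\Pi$ is constant.
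\end{prop}

\begin{proof}
Let $k=3N+20$. Let $\delta\in(0,\frac16)$ be small and let $R\ge k+1/\delta$ be large; both will be fixed at the end. Constants $C$ depend at most on $p$.

\emph{Step 1: good slices.} For $z\in\mathbb Z^3$ let $Q_z=z+(-1,1)^3$. For $i=1,2,3$, let $I_z^i$ be the set of $\tau\in(z_i-1,z_i+1)$ such that
$$\int_{Q_z\cap\{y_i=\tau\}}|U|^p\le\delta^{-1}\int_{Q_z}|U|^p.$$
Its complement in that interval has measure at most $\delta$. Define
$$G_z=\{y\in Q_z:\ y_i\in I_z^i\text{ for some }i\},\qquad Z_z=\{y\in Q_z:\ y_i\notin I_z^i\text{ for some }i\}.$$
Then $|Z_z|\le12\delta$. For Lipschitz $w$, H\"older's inequality and the Sobolev inequality, applied on each good slice and on $Q_z$ respectively, give
\begin{align}
\int_{G_z}|U|w^2&\le C\delta^{-1/p}\norm{U}_{L^p(Q_z)}\int_{Q_z}(w^2+|\nabla w|^2),\label{G}\\
\int_{Z_z}w^2&\le C\delta^{2/3}\int_{Q_z}(w^2+|\nabla w|^2).\label{Z}
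\end{align}
Let $G=\bigcup_zG_z$ and $Z=\bigcup_zZ_z$.

\emph{Step 2: a substitute for $|y|$.} The set $I_z^i$ has measure at least $\frac13$ in each of the two end intervals of length $\frac12$. So there is a Lipschitz function $\omega_z^i:\R\to[0,1]$ that equals $1$ on $[z_i-\frac12,z_i+\frac12]$, vanishes outside $(z_i-1,z_i+1)$, and satisfies $|(\omega_z^i)'|\le3\chi_{I_z^i}$ almost everywhere. Put
$$\omega_z(y)=\prod_{i=1}^3\omega_z^i(y_i),\qquad\zeta_z=\omega_z\Big/\sum_{z'}\omega_{z'}.$$
The $\zeta_z$ form a partition of unity, $\zeta_z=0$ outside $Q_z$, and $|\nabla\zeta_z|\le C\chi_G$. For $z\ne0$ and $y\in Q_z$ let
$$\varrho_z(y)=|z|+\sum_{i=1}^3\frac{z_i}{|z|}\int_{z_i}^{y_i}\chi_{I_z^i}(\tau)\,d\tau.$$
If $|z|\ge R/4$, then almost everywhere in $Q_z$,
$$\big|\varrho_z-|y|\big|\le C\delta,\qquad|\nabla\varrho_z|\le\chi_{G_z},\qquad\Big|\nabla\varrho_z-\frac y{|y|}\Big|\le C\delta+2\chi_{Z_z}.$$
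For $|y|\ge R/2$ set $\varrho=\sum_z\zeta_z\varrho_z$. Since $\sum_z\nabla\zeta_z=0$, we have
$$\nabla\varrho=\sum_z\zeta_z\nabla\varrho_z+\sum_z(\varrho_z-|y|)\nabla\zeta_z.$$
Therefore
\begin{equation}\label{rho}
\big|\varrho-|y|\big|\le C\delta,\qquad|\nabla\varrho|\le C\chi_G,\qquad\Big|\nabla\varrho-\frac y{|y|}\Big|\le C\delta+C\chi_Z.
\end{equation}

\emph{Step 3: the weighted estimate.} Let $w=(\Pi-M(R))_+$, which vanishes in $B_R$, and let $\phi=\varrho^{-k}$. Multiply \eqref{head} by $2w\phi$ and integrate by parts. By \eqref{poly} and the choice of $k$, the integrals below converge and there is no contribution from infinity. We get
$$2\int|\nabla w|^2\phi\le-2\int w\nabla w\cdot\nabla\phi+\int w^2(y\cdot\nabla\phi+U\cdot\nabla\phi+3\phi).$$
If $\delta$ is small, \eqref{rho} shows that for $|y|\ge R$,
$$|\nabla\phi|\le\frac{Ck}{|y|}\,\chi_G\,\phi,\qquad y\cdot\nabla\phi\le-\frac k4\phi+Ck\chi_Z\phi.$$
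Since $k/4\ge5$, the quantity $X=\int(|\nabla w|^2+w^2)\phi$ satisfies
$$2X\le\frac{Ck}RX+Ck\int_Zw^2\phi+Ck\int_G\frac{|U|}{|y|}w^2\phi.$$
Because $R\ge k$, both $\phi$ and $|y|$ vary by at most a bounded factor on each cube $Q_z$ that meets $\{|y|\ge R\}$. Summing \eqref{G} and \eqref{Z} over these cubes gives
$$2X\le Ck\Big(\frac1R+\delta^{2/3}+\delta^{-1/p}\sup_{|z|\ge R/2}\frac{\norm{U}_{L^p(Q_z)}}{|z|}\Big)X.$$
Choose $\delta$ small and then, using \eqref{sublinear}, $R$ large. It follows that $X=0$. Thus $\Pi\le M(R)$ in all of $\R^3$, and $\Pi$ is constant by the strong maximum principle.
\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{uloc}}\label{secproof}

\begin{proof}[Proof of Theorem \ref{general}]
Recall that now $a=1$, so $\beta<1$. We first check \eqref{tail} with $m=2$. Let $R$ be large, and let $y\in B_{2R}$ satisfy $|U(y)|>R^2$. Then $|y|>1$, since $U$ is bounded in $B_1$. Moreover $|U|>\beta|y|$ and $|U|/|y|\ge\frac12|U|^{1/2}$. Hence
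$$|U|\log^\kappa|U|\le CR^2\,\frac{|U|}{|y|^2}\log^\kappa\Big(2+\frac{|U|}{|y|}\Big)$$
at such points, and \eqref{tail} follows from \eqref{main}. By Proposition \ref{growth}, \eqref{poly} holds.

For $|y|>1$, the function $g/|y|$ vanishes outside the domain of integration in \eqref{main}, and on that domain it is bounded by a multiple of the integrand. So $\Pi$ is constant by Proposition \ref{Liou1}. Since $|U|\le(\beta+g)|y|$, we also have $\int_{B_R}|U|=O(R^4)$. Lemma \ref{harm} gives $U=Ay+c$ with $A$ symmetric and trace-free.

If $\norm{A}>\beta$, then $|U|>\beta|y|$ for all large $y$ in some open cone. There the integrand in \eqref{main} is at least a positive multiple of $1/|y|$, which is not integrable. Hence $\norm{A}\le\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{uloc}]
Covering $B_{2R}$ by unit balls, we get $\int_{B_{2R}}|U|^p=o(R^{3+p})$. Where $|U|>R^m$ and $R\ge2$,
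$$|U|\log^2|U|\le C|U|^{(p+1)/2}\le CR^{-m(p-1)/2}|U|^p.$$
So \eqref{tail} holds with $\kappa=2$ and $m$ large. By Propositions \ref{growth} and \ref{Liou2}, $\Pi$ is constant. H\"older's inequality gives $\int_{B_R}|U|=o(R^4)$, and $U$ is constant by Lemma \ref{harm}.
\end{proof}

\begin{remark}\label{last}
The logarithm in \eqref{main} is used only to obtain \eqref{poly}. Without it we still have the following statement. \emph{If $U\not\equiv0$ and $\int_{B_R}|U|=O(R^b)$ with $0\le b<2$, then $D(R)\ge\exp(cR^{2-b})$ for some $c>0$ and all large $R$.} For $U\in\M^{1,3-b}(\R^3)$ with $b\le1$, this is contained in \cite[Theorem 1.2]{ZZ}.

To prove it, note that $\int_{|y|>1}g/|y|<\infty$. If $D$ grew polynomially, Lemma \ref{boot}, Proposition \ref{Liou1}, and Lemma \ref{harm} would make $U$ constant, hence zero. So there are arbitrarily large $R$ with $D(R)\ge R^{3/\sigma}$. For such $R$, \eqref{large} holds with $E=D(R)$, and therefore so does \eqref{widths}. Summing \eqref{widths} and using the Cauchy--Schwarz inequality gives $R\le C+C(kR^b)^{1/2}$. Thus
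$$D(2R)\ge2^{k-1}D(R)\ge\exp(cR^{2-b})D(R).$$
In particular $D(2R)\ge(2R)^{3/\sigma}$, so the argument can be repeated at $2R,4R,\dots$. The claim follows because $D$ is nondecreasing.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD} D. Albritton and H. Dong, \emph{Regularity properties of passive scalars with rough divergence-free drifts}, arXiv:2107.12511.

\bibitem{BS} P. Bella and M. Sch\"affner, \emph{Local boundedness and Harnack inequality for solutions of linear nonuniformly elliptic equations}, Comm. Pure Appl. Math. \textbf{74} (2021), 453--477.

\bibitem{BG} H. Brezis and T. Gallou\"et, \emph{Nonlinear Schr\"odinger evolution equations}, Nonlinear Anal. \textbf{4} (1980), 677--681.

\bibitem{CW} D. Chae and J. Wolf, \emph{On the Liouville type theorems for self-similar solutions to the Navier--Stokes equations}, Arch. Ration. Mech. Anal. \textbf{225} (2017), 549--572.

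\bibitem{Galdi} G. P. Galdi, \emph{An Introduction to the Mathematical Theory of the Navier--Stokes Equations: Steady-State Problems}, 2nd ed., Springer, New York, 2011.

\bibitem{GP} C. Guevara and N. C. Phuc, \emph{Leray's self-similar solutions to the Navier--Stokes equations with profiles in Marcinkiewicz and Morrey spaces}, SIAM J. Math. Anal. \textbf{50} (2018), 541--556; arXiv:1509.08177.

\bibitem{JWW} Q. Jiu, Y. Wang, and W. Wei, \emph{Leray's backward self-similar solutions to the 3D Navier--Stokes equations in Morrey spaces}, arXiv:2006.15776.

\bibitem{Kon} M. Kontovourkis, \emph{On elliptic equations with low-regularity divergence-free drift terms and the steady-state Navier--Stokes equations in higher dimensions}, Ph.D. thesis, University of Minnesota, 2007.

\bibitem{Leray} J. Leray, \emph{Sur le mouvement d'un liquide visqueux emplissant l'espace}, Acta Math. \textbf{63} (1934), 193--248.

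\bibitem{NRS} J. Ne\v{c}as, M. R\r{u}\v{z}i\v{c}ka, and V. \v{S}ver\'ak, \emph{On Leray's self-similar solutions of the Navier--Stokes equations}, Acta Math. \textbf{176} (1996), 283--294.

\bibitem{Tsai} T.-P. Tsai, \emph{On Leray's self-similar solutions of the Navier--Stokes equations satisfying local energy estimates}, Arch. Ration. Mech. Anal. \textbf{143} (1998), 29--51.

\bibitem{ZZ} Z. Zhang and C. Zhao, \emph{Rigidity results for Leray's self-similar solutions of the Navier--Stokes equations in Morrey spaces}, arXiv:2612.16858.

\end{thebibliography}

\end{document}
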